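\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Linear-size circuits for arbitrary Fourier states in quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Fourier state is an $n$-qubit register whose phase advances linearly at some frequency $k$. We show that every Fourier state can be prepared with error $2^{-n}$ by a unitary circuit of $O(n)$ Clifford and Toffoli gates, which is optimal. At this accuracy, linear cost was known for the fundamental state $k=1$, while the best method for general $k$ used an $n$-bit integer multiplication. Our circuit instead samples the terms of a Taylor series from many small tables. The method extends to a frequency held in a quantum register. With the best reported multiplication circuits, it lowers the cost of a quantum Fourier transform with error $2^{-n}$ from $O(n(\log n)^{1/2+\delta})$ to $O(n(\log\log n)^{1/2+\delta})$ gates, for any $\delta>0$.
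\end{abstract}

\section{Introduction}

An error-corrected quantum computer offers only a finite list of logical instructions, and no code supplies a universal list transversally~\cite{Eastin2009}. The continuous rotations in a quantum algorithm must therefore be approximated, at a price that grows with the accuracy. When many rotations are related to one another, producing them together can be far cheaper than producing them one at a time.

Fourier states are a basic example. For $N=2^n$, the Fourier state of index $k$ is
\begin{equation}
\ket{\gamma^{(k)}}=\frac{1}{\sqrt N}\sum_{y=0}^{N-1}e^{2\pi i ky/N}\ket{y}
=\bigotimes_{j=1}^{n}\frac{\ket0+e^{2\pi i k/2^j}\ket1}{\sqrt2}.
\label{state}
\end{equation}
Adding a number into this register returns a phase proportional to that number and leaves the register intact. This effect, phase kickback, turns adders into rotation gates~\cite{Kitaev2002}. The fundamental state $k=1$ serves for fixed rotations. Other indices serve for quantum-variable rotations $\ket y\mapsto e^{i\theta y}\ket y$, which occur in quantum simulation~\cite{Jones2012}. Synthesizing the $n$ factors in Eqn.~(\ref{state}) separately, with total error $2^{-n}$, takes $O(n^2)$ gates.

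Jones~\cite{Jones2013} used distillation to prepare the fundamental state with $O(n\log n)$ gates, and gave $O(n^2)$ for general $k$. Zhang, Tan, Kothari, Gosset and Gidney~\cite{Zhang2026} recently reduced the first bound to the optimal $O(n)$. For general $k$, the best method we know of computes the product $ky$~\cite{Cleve2000} and kicks it back from a fundamental state, so it costs as much as a multiplication. Throughout, $\alpha>0$ is any exponent such that $m$-bit integers can be multiplied by Boolean circuits of size $O(m(\log m)^\alpha)$. Every $\alpha>1$ is admissible~\cite{Schonhage1971}, and Zhou is reported to have reached every $\alpha>1/2$ (we rely on the accounts in Refs.~\cite{Mele2026,Tomar2026}). A general Fourier state has thus cost $O(n(\log n)^{\alpha})$ gates.

This paper removes the multiplication. Our main result is that \emph{for every real $\theta$ and every $0<\epsilon<1$, the $n$-qubit gate $\ket y\mapsto e^{i\theta y}\ket y$ can be implemented with error $\epsilon$ using}
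\begin{equation}
O\big(n+\log(1/\epsilon)\big)
\label{main}
\end{equation}
\emph{gates, with a constant independent of $\theta$.} Applied to $\ket{+}^{\otimes n}$, this gate prepares any $\ket{\gamma^{(k)}}$ with error $2^{-n}$ in $O(n)$ gates, meeting the fidelity target of Ref.~\cite{Jones2013}. The circuit needs no measurements or resource states.

We take from Ref.~\cite{Zhang2026} the plan of expanding the phase in a Taylor series and fetching the bits of each term with the multiselection circuit of Holmgren and Rothblum~\cite{Holmgren2024}. That plan works for $k=1$ because the $n$ angles have a bounded sum. For general $k$ the sum can be of order $n$. We can remove the leading $O(\log n)$ bits of every angle at linear cost, but the series for the remainder still has degree about $n/\log n$. At $O(\log^3 n)$ gates per fetched bit, this is too expensive. The new step is to decide first \emph{how many} factors of a Taylor term fall in each short stretch of the register, to copy each stretch in proportion to that number, and only then to choose the factors locally.

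Our gates are $H$, $S$, CNOT and Toffoli, acting on any qubits, and all of them are counted. A circuit $C$ implements a unitary $U$ with error $\epsilon$ if
$\|C(\ket\psi\ket{0})-(U\ket\psi)\ket{0}\|\le\epsilon$ for every unit vector $\ket\psi$, where $\ket0$ denotes the ancillas. Such errors add under composition and are unchanged by inversion. A Boolean circuit of size $s$ can be computed and uncomputed exactly with $O(s)$ gates. Logarithms have base 2, and iterated logarithms are taken to be at least 1.

The remaining sections proceed from the construction to its consequences. Section~\ref{protocol} gives the protocol and establishes its accuracy. Section~\ref{analysis} shows that it uses $O(n)$ gates and qubits. Section~\ref{comparison} compares it with earlier methods and proves that $n/4-1$ Toffoli gates are necessary for every odd $k$. Section~\ref{quantum_index} treats an index held in a quantum register and derives the improved Fourier transform. We close with a discussion of limitations.

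\section{Preparing an arbitrary Fourier state}
\label{protocol}

It is enough to treat $\theta=2\pi k/N$ and $\epsilon=2^{-n}$ when $n$ is a sufficiently large power of two. To recover Eqn.~(\ref{main}), take the least such power $n'\ge n+\log(1/\epsilon)+4$, pad $y$ with leading zeros, and round $\theta$ to a multiple of $2\pi/2^{n'}$. The total error is then at most $2\pi\,2^{n-n'}+2^{-n'}<\epsilon$.

Let $\lambda$ be the power of two with $\log n\le\lambda<2\log n$, and set
\begin{equation}
b=4\lambda,\qquad L=\lambda^4,\qquad P=2n.
\end{equation}
For large $n$, $b$ divides $L$ and $L$ divides $n$. We make a constant number of approximations, each with error $O(2^{-P})$, so their sum is below $2^{-n}$.

\subsection{Splitting the phase}
\label{splitting}

Write $y/N=\sum_{j=1}^n y_j2^{-j}$ and $k=\sum_{s=0}^{n-1}k_s2^s$, with $k_s=0$ for $s<0$. Discarding integer terms gives
\begin{equation}
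\frac{ky}{N}\equiv\sum_{j=1}^n\sum_{J=1}^n2^{-J}y_jk_{j-J}\pmod 1.
\label{product}
\end{equation}
Define the cutoff $J_j=b+1+((j-1)\bmod b)$, so that $b<J_j\le2b$. (Its dependence on $j$ is useful only in Section~\ref{quantum_index}.) The \emph{coarse phase} $x$ is the fractional part of the sum of the terms with $J\le J_j$. It has $2b$ bits, $x=\sum_{J=1}^{2b}x_J2^{-J}$. The other terms sum to a number $\xi\le n2^{-b}<1$, and the phase we want is $e^{2\pi i(x+\xi)}$.

Next expand $\pi/4=\sum_{I\ge1}p_I2^{-I}$ in binary. Dropping the bits with $I>P$ gives
\begin{equation}
2\pi(x+\xi)=\Phi_0+\Phi_1+\Phi_2+\Phi_3+\Phi_4+O(2^{-P}),
\end{equation}
where, with $I\le P$ and $J\le n$ understood,
\begin{gather}
\Phi_0=x\sum_{I\le b}2^{3-I}p_I,\qquad
\Phi_1=x\sum_{b<I\le L}2^{3-I}p_I,\qquad
\Phi_2=x\sum_{I>L}2^{3-I}p_I,\\
\Phi_3=\sum_{j=1}^n\sum_{\substack{I,\;J>J_j\\ \max(I,J)\le L}}2^{3-I-J}p_I\,y_j\,k_{j-J},\\
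\Phi_4=\sum_{j=1}^n\sum_{\substack{I,\;J>J_j\\ \max(I,J)>L}}2^{3-I-J}p_I\,y_j\,k_{j-J}.
\end{gather}
The protocol computes $x$ into an ancilla register, applies $e^{i\Phi_0},\dots,e^{i\Phi_4}$, and uncomputes $x$. The numbers $\Phi_0,\dots,\Phi_4$ are never computed.

\subsection{Sampling protocol}
\label{sampling}

Each of the five phases is produced from a classical random process. Let $\Phi(z)\in[0,1/4]$ depend on the basis state $z$ of a data register, and call a uniformly random bit a \emph{coin}. A \emph{sampler} for $\Phi$ of order $K\le n$ is a Boolean circuit that takes $z$, an integer $0\le D\le K$ and some coins, such that for all $z$ and $D$,
\begin{equation}
\big|\Pr[\text{accept}]-(4\Phi(z))^D\big|\le2^{-P},
\qquad
\sum_{d>K}\frac{\Phi(z)^d}{d!}\le2^{-P}.
\label{sampler}
\end{equation}
We show that \emph{a sampler of size $O(n)$ and order $K=O(n/\lambda)$ yields an implementation of $\ket z\mapsto e^{i\Phi(z)}\ket z$ with error $O(2^{-P})$ and $O(n)$ gates.} This is a form of the truncated Taylor series method~\cite{Berry2015}, with coefficients loaded by inequality tests as in Refs.~\cite{Sanders2019,Su2021}.

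Run the following four steps on independent coins.
\begin{enumerate}
\item Toss $K+1$ pairs of coins and let $D$ be the number of leading pairs equal to $00$. Reject if $D=K+1$. Each value $D\le K$ has probability $\frac34\,4^{-D}$.

\item Let $R=2^{3\lambda}$ and $g_s=\lfloor R/s\rfloor$. For $s=1,\dots,K$, draw a uniform integer in $[0,R)$. Require it to be less than $g_s$ if $s\le D$, and less than $sg_s$ if $s>D$. All of these tests pass with probability $\nu/D!$, where
\begin{equation}
\nu=\prod_{s=1}^K\frac{sg_s}{R}\ \ge\ 1-\frac{K^2}{R}\ \ge\ 1-\frac1n
\end{equation}
does not depend on $D$ or $z$.

\item Compare $P$ coins with a constant, so as to pass with probability within $2^{-P}$ of $2/(3\nu)$.

\item Require the sampler to accept $z$ and $D$.
\end{enumerate}
Set $\chi=i^D$ if every step passes. Otherwise let one more coin choose $\chi=\pm1$, so that rejections average to zero. Then
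\begin{equation}
\zeta:=\E[\chi]
=\sum_{D=0}^K\frac34\,4^{-D}\,\frac{\nu}{D!}\,\frac{2}{3\nu}\,(4i\Phi)^D+O(2^{-P})
=\frac12e^{i\Phi}+O(2^{-P}).
\label{mean}
\end{equation}
The Boolean circuit for $\chi$ has size $O(n+K\lambda)=O(n)$.

Now make the coins qubits. Let $W$ apply Hadamard gates to them, multiply by $\chi$, and apply Hadamard gates again. Since $\chi$ is a power of $i$, the middle step is exact: compute the two bits of its exponent, apply $S$ and $S^2$, and uncompute. The circuit $W$ preserves $z$, and its amplitude from the all-zero coin state to itself is $\zeta$.

Let $R_0=1-2\ket0\bra0$ act on the coins. Expanding the product shows that the same amplitude for $-WR_0W^\dagger R_0W$ is $3\zeta-4|\zeta|^2\zeta$. By Eqn.~(\ref{mean}) we can write $\zeta=e^{i\varphi}\sin\vartheta$ with $\varphi=\Phi+O(2^{-P})$ and $\vartheta=\pi/6+O(2^{-P})$. The new amplitude is $e^{i\varphi}\sin3\vartheta=e^{i\Phi}+O(2^{-P})$, and the rest of the state has norm $|\cos3\vartheta|=O(2^{-P})$. Errors for different $z$ are orthogonal, so the bound also holds for superpositions. This proves the claim.

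The phase $\Phi_0$ has a simple sampler. Let $\tilde p=\sum_{I\le b}p_I2^{-I}$, so that $4(\Phi_0/32)=\tilde p\,x$. Draw $K$ pairs of uniform $2b$-bit fractions. Accept if, in each of the first $D$ pairs, the first fraction is below $\tilde p$ and the second is below $x$. This has probability exactly $(\tilde p\,x)^D$. Taking $K=\lceil4n/\log n\rceil$ gives $K!\ge(K/e)^K\ge n^{K/2}\ge2^P$ for large $n$, so Eqn.~(\ref{sampler}) holds for $\Phi_0/32$. The size is $O(Kb)=O(n)$, and 32 repetitions of the resulting gate give $e^{i\Phi_0}$.

\subsection{Sampling from tables}
\label{tables}

The other four phases share a common form. Let $z_1,\dots,z_M$ be tables of $B$ bits, each entry being a data bit or a constant. A \emph{table sum} is
\begin{equation}
\Phi=\sum_{u=1}^M\sum_{t\in\mathcal T}2^{-w(t)}f(u,t),\qquad
f(u,t)=z_u[A_1(t)]\,z_u[A_2(t)]\,z_u[A_3(t)],
\label{tablesum}
\end{equation}
where $\mathcal T\subseteq\{0,1\}^a$ is a set of labels and three conditions hold.
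\begin{itemize}
\item[(a)] $M$ is a power of two, $B\ge L$, and $MB=O(n)$.
\item[(b)] $a=O(\log B)$, and a circuit of size $O(\log^3B)$ decides whether $t\in\mathcal T$ and computes the integer $w(t)$ and the addresses $A_1(t),A_2(t),A_3(t)$.
\item[(c)] There is an $\ell$ with $\lambda\le\ell\le n$ and $\log^3B=O(\ell)$ such that
\[
v(t):=w(t)-a-\log M-2\ \ge\ \ell\qquad\text{for all }t\in\mathcal T.
\]
\end{itemize}
Condition (c) says that every factor in a Taylor term gains enough bits of precision to pay for its own table lookups.

For $\Phi_3$, cut the range of $j$ into $M=n/L$ intervals. Table $u$ holds the bits $y_j$ with $(u-1)L<j\le uL$, the bits $k_s$ with $(u-2)L\le s<uL$, and $p_1,\dots,p_L$. Since $I,J\le L$, every term with $j$ in interval $u$ finds its three bits in table $u$. The label consists of $I$, $J$ and the position of $j$ within its interval. That position determines $J_j$, so $\mathcal T$ is the same for all tables.

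For $\Phi_1$, use one table holding the bits of $x$ and $p_1,\dots,p_L$. For $\Phi_2$ and $\Phi_4$, use one table holding $x$, $y$, $k$ and $p_1,\dots,p_P$. The labels are $(I,J)$ for the terms $2^{3-I-J}p_Ix_J$ of $\Phi_1$ and $\Phi_2$, in which one address is repeated, and $(I,J,j)$ for $\Phi_4$.

In all four cases $w=I+J-3$, and (b) needs only a few additions and comparisons. After padding the tables with zeros, the parameters are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
 & $M$ & $B$ & $a$ & lower bound on $w$ & $\ell$\\ \hline
$\Phi_1$ & $1$ & $4L$ & $2\log L$ & $b-1$ & $\lambda$\\
$\Phi_2$ & $1$ & $5n$ & $2\log P$ & $L-1$ & $\lambda^3$\\
$\Phi_3$ & $n/L$ & $4L$ & $3\log L$ & $b-1$ & $\lambda$\\
$\Phi_4$ & $1$ & $5n$ & $3\log P$ & $L-1$ & $\lambda^3$
\end{tabular}
\end{center}
For $\Phi_1$ and $\Phi_3$ we have $v\ge3\lambda-O(\log\lambda)$ and $\log B=O(\log\lambda)$. For $\Phi_2$ and $\Phi_4$ we have $v\ge\lambda^4-O(\lambda)$ and $\log B=O(\lambda)$. Hence (c) holds for large $n$.

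We now construct a sampler for any table sum. Set $f=v=0$ outside $\mathcal T$, and let $\phi_u=\E_t[2^{-v(t)}f(u,t)]$ for $t$ uniform in $\{0,1\}^a$. The definition of $v$ gives
\begin{equation}
4\Phi=\frac1M\sum_{u=1}^M\phi_u\le2^{-\ell}.
\end{equation}
The second condition in Eqn.~(\ref{sampler}) therefore holds with $K=\lceil P/\ell\rceil=O(n/\ell)$. Let $q$ be the least power of two that is at least $B/\log^3B$. On input $D$, the sampler acts as follows.
\begin{enumerate}
\item Draw the occupancy numbers $d_1,\dots,d_M$ of $D$ balls thrown independently and uniformly into $M$ bins. Write $d_u=qc_u+r_u$ with $0\le r_u<q$.

\item Make $c_u$ copies of table $u$, placed in any order. Give each copy the quota $q$, and give the original the quota $r_u$.

\item At each original and each copy, draw $q$ fresh uniform labels and evaluate $f$ and $v$ on them. Keep the first labels, up to the quota, and ignore the rest.

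\item Let $V$ be the sum of $v$ over all kept labels. Accept if every kept label has $f=1$, if $V\le P$, and if the first $V$ of $P$ fresh coins are zero.
\end{enumerate}
Given the occupancy numbers, table $u$ and its copies keep exactly $d_u$ independent uniform labels, wherever the copies were placed. The multinomial theorem then gives
\begin{equation}
\E\Big[2^{-V}\prod_{\text{kept}}f\Big]
=\E\Big[\prod_{u=1}^M\phi_u^{d_u}\Big]
=\Big(\frac1M\sum_{u=1}^M\phi_u\Big)^D=(4\Phi)^D.
\end{equation}
The acceptance probability differs from this only through outcomes with $V>P$, which contribute at most $2^{-P}$. So the first condition in Eqn.~(\ref{sampler}) holds as well.

\section{Resource analysis for preparing an arbitrary Fourier state}
\label{analysis}

This section shows that the table sampler and the coarse phase both have Boolean circuits of size $O(n)$, which completes the proof of Eqn.~(\ref{main}). We use the standard linear-size circuits for addition, comparison, Hamming weight, and conversion from binary to unary (linear in the unary length). We also use two published results.
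\begin{itemize}
\item \emph{Multiselection}~\cite{Holmgren2024}. A circuit of size $O(m+q\log^3m)$ takes an $m$-bit string and $q$ addresses, and returns the $q$ addressed bits.
\item \emph{Compaction}~\cite[Theorem 7.1]{Asharov2021}. If $B\ge\log m$, a circuit of size $O(mB)$ takes $m$ words of $B$ bits, some of them marked, and permutes them so that the marked words come first. Their order need not be preserved.
\end{itemize}

\subsection{Occupancy numbers}

\emph{Step 1 can be sampled exactly with size $O(K\lambda+M\lambda^4)$.} We never assign an address to an individual ball. We start with one bin holding $D$ balls and halve every bin, for $\log M$ rounds.

After $s$ rounds, store the counts as differences of boundaries $0=e_0\le e_1\le\dots\le e_{2^s}=D$. Toss a fresh row of $K$ coins, and let $\rho(e)$ be the number of ones among its first $e$ entries. Between $e_{u-1}$ and $e_u$, insert the new boundary
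\begin{equation}
e_{u-1}+\rho(e_u)-\rho(e_{u-1}).
\end{equation}
Each bin reads one coin per ball, and different bins read disjoint coins. Every bin is therefore split binomially and independently, which gives the required multinomial distribution after the last round.

To evaluate $\rho$, cut the row into segments of $\lambda$ coins, and record with each segment the number of ones before it. A running sum does this with $O(\lambda)$ gates per segment. One value of $\rho$ is obtained with $O(\lambda)$ gates from the $O(\lambda)$ bits of one segment and its record. A single multiselection fetches these bits for all $2^s+1$ boundaries with size $O(K+2^s\lambda^4)$. Summing over the rounds proves the claim. Since $K=O(n/\lambda)$ and $M\lambda^4\le MB=O(n)$, the size is $O(n)$.

\subsection{Copying and reading the tables}

Let $m$ be a power of two and let $B\ge\log(2m)$. \emph{Given $m$ words of $B$ bits and demands $c_u\ge0$ with $\sum_uc_u\le m$, a circuit of size $O(mB)$ returns $m$ slots whose marked entries consist of exactly $c_u$ copies of word $u$, for each $u$.} Networks for this task are called generalizers~\cite{Pippenger1978}. We give a proof because the cost of finding the routing must be counted too.

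For $m=1$, mark the word if $c_1=1$. For $m>1$, let $c_u'=\lfloor c_u/2\rfloor$. These numbers sum to at most $m/2$, so at most $m/2$ of them are nonzero. Compact the corresponding words, together with their demands $c_u'$, into $m/2$ slots, and solve that instance recursively. Write its output twice, and append the $m$ original words, marking those with odd $c_u$. The resulting $2m$ slots contain exactly $c_u$ marked copies of word $u$. Compact them and keep the first $m$. The size obeys $s(m)=s(m/2)+O(mB)$, so $s(m)=O(mB)$.

For step 2, let $m$ be the least power of two that is at least $\max(M,K/q)$, and add dummy tables with zero demand. The hypothesis holds because $\sum_uc_u\le K/q$. Unmarked output slots receive the quota zero.

Step 3 runs on $M+m$ slots. In each slot, computing the addresses, fetching $3q$ bits by multiselection, and combining the kept values of $f$ and $v$ take $O(B+q\log^3B)=O(B)$ gates. Step 4 takes $O(B)$ further gates per slot to combine the results, and $O(P)$ gates for the coin test. Steps 2--4 therefore have total size
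\begin{equation}
O\big((M+m)B+P\big)=O\big(MB+K\log^3B+n\big)=O\Big(n+\frac{n\log^3B}{\ell}\Big)=O(n),
\end{equation}
by conditions (a) and (c). With Section~\ref{sampling}, all five phases can be applied with $O(n)$ gates.

\subsection{Coarse phase}
\label{coarse}

\emph{For known $k$, the coarse phase has a circuit of size $O(n)$.} This is the only place where we use the fact that $k$ is known. The argument combines Hamming-weight phasing~\cite{Gidney2018} with the large-base expansion of angles used in Ref.~\cite{Zhang2026}.

By Eqn.~(\ref{product}), $2^{2b}x=\sum_jh_jy_j\bmod2^{2b}$ for known $2b$-bit integers $h_j$. Write them in the base $G=2^{\lfloor(\log n)/2\rfloor}$. They have $O(1)$ digits $h_{j,s}$, because $b=O(\log n)$. Then
\begin{equation}
\sum_{j=1}^nh_jy_j=\sum_s\sum_{g=0}^{G-1}g\,G^s\sum_{j:\,h_{j,s}=g}y_j.
\end{equation}
For each $s$, the inner sums are the Hamming weights of the parts of a fixed partition of the $n$ wires, so together they cost $O(n)$ gates. What remains is $O(\sqrt n)$ multiplications and additions of $O(\log n)$-bit numbers, which cost $o(n)$ gates.

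The whole protocol thus uses $O(n)$ gates, and hence $O(n)$ qubits, with constants independent of $k$. This proves Eqn.~(\ref{main}).

\section{Resource comparison for preparing Fourier states}
\label{comparison}

To prepare $\ket{\gamma^{(k)}}$ for general $k$ with error $O(2^{-n})$, the available methods use
\begin{itemize}
\item $O(n^2)$ gates by distillation or repeated kickback~\cite{Jones2013};
\item $O(n(\log n)^\alpha)$ gates by multiplication and the fundamental state of Ref.~\cite{Zhang2026};
\item $O(n)$ gates by the protocol above.
\end{itemize}
The general compiler of Ref.~\cite{Zhang2026} also gives $O(n)$ gates, but it is adaptive and reaches only inverse-polynomial error. That paper shows that smaller error forces superlinear size for a generic product of $n$ rotations. Fourier states escape this bound because their $n$ angles are overlapping windows of one $n$-bit string, which is why our tables have total length $O(n)$.

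Our cost is optimal up to a constant even if Clifford gates are free. \emph{For odd $k$ and $n\ge12$, any unitary Clifford and Toffoli circuit that prepares $\ket{\gamma^{(k)}}$ with error $2^{-n}$ has Toffoli count}
\begin{equation}
C_{\mathrm{Tof}}\ge n/4-1.
\label{lower}
\end{equation}
We apply the denominator argument of Beverland \emph{et~al.}~\cite{Beverland2020}. Under conjugation, a Clifford gate permutes Pauli operators up to sign. A Toffoli gate maps each to a combination of Pauli operators with coefficients in $\frac12\mathbb Z$. Every Pauli expectation value of the output is therefore an integer multiple of $2^{-C_{\mathrm{Tof}}}$.

For $j\ge3$, the angle $2\pi k/2^j$ is at least $2\pi/2^j$ away from every multiple of $\pi/2$. So the smaller of $|\langle X\rangle|$ and $|\langle Y\rangle|$ on qubit $j$ of the ideal state is a number $\sigma_j\in[2^{2-j},2^{-1/2}]$. Take the first $j$ for which $\sigma_3\cdots\sigma_j\le2^{-n/4}$. Then $j\le\lceil n/2\rceil+2$, and
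\begin{equation}
2^{-3n/4-1}\le\sigma_3\cdots\sigma_j\le2^{-n/4}.
\end{equation}
This product is the magnitude of a Pauli expectation value in the ideal state. In the prepared state that value changes by at most $2^{1-n}$, so it is nonzero and has magnitude at most $2^{1-n/4}$. Hence $2^{-C_{\mathrm{Tof}}}\le2^{1-n/4}$, which is Eqn.~(\ref{lower}).

\section{Preparing Fourier states with a quantum index}
\label{quantum_index}

\subsection{Product phase}

When $k$ is stored in a second register, the required gate is the product phase
\begin{equation}
\ket k\ket y\mapsto e^{2\pi iky/N}\ket k\ket y.
\label{productphase}
\end{equation}
We show that \emph{it can be implemented with error $2^{-2n}$ using $O(n(\log\log n)^\alpha)$ gates.} Replacing $y$ by $2^{n'-n}y$ embeds the problem in any larger size $n'$. It is therefore again enough to reach error $2^{-n}$ when $n$ is a large power of two.

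The table samplers read $k$ as data, so they apply unchanged. Only the coarse phase needs a new circuit. For $h=1,\dots,n/b$, define the integers
\begin{equation}
Y_h=\sum_{(h-1)b<j\le hb}y_j2^{hb-j},\qquad
\kappa_h=\sum_{(h-2)b\le s<hb}k_s2^{s-(h-2)b}.
\end{equation}
Then $2^{-2b}Y_h\kappa_h$ is the sum of $y_jk_s2^{s-j}$ over these two ranges. The terms with $s\ge j$ are integers. Since $J_j=j-(h-2)b$ in this range of $j$, the others are exactly the terms of Eqn.~(\ref{product}) with $J=j-s\le J_j$. Hence
\begin{equation}
2^{2b}x=\sum_{h=1}^{n/b}Y_h\kappa_h\bmod2^{2b}.
\label{inner}
\end{equation}
This takes $n/b$ multiplications and additions of $O(b)$-bit integers, for a total of $O(n(\log b)^\alpha)=O(n(\log\log n)^\alpha)$ gates.

\subsection{Quantum Fourier transform}

The quantum Fourier transform (QFT) maps $\ket k$ to $\ket{\gamma^{(k)}}$, so it must also erase the index. Kayal \emph{et~al.}~\cite{Kayal2026} implement it with error $\epsilon$ using $O(n(\log\log(n/\epsilon))^\alpha)$ gates, counting each exact phase rotation as one gate. We show that \emph{for $2^{-n}\le\epsilon\le1/2$, there is a unitary Clifford and Toffoli circuit for the QFT with error $\epsilon$ and size}
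\begin{equation}
O\big(n\,(\log\log\log(n/\epsilon))^\alpha\big).
\label{qft}
\end{equation}
The proof inserts our product phase into two known reductions. Let $n\,c(n)$ be the least size of a circuit for the $n$-qubit QFT with error $2^{-n}$. Applying Eqn.~(\ref{main}) to each rotation of the textbook circuit gives $c(n)=O(n^2)$.

The first reduction is the block decomposition, which we take from Ref.~\cite[Lemma III.1]{Mele2026}. For $1\le m\le n$, the QFT is within $2\pi(n/m)2^{-m}$, in operator norm, of a circuit made of $\lceil n/m\rceil$ QFTs on at most $m$ qubits, $\lceil n/m\rceil-1$ product phases with modulus at most $2^{2m}$, and a permutation of qubits. A QFT on fewer than $m$ qubits is obtained from one on $m$ qubits by appending low-order zeros to the input, since the surplus output qubits end in $\ket+$. Implement each piece with error $2^{-m}$. If $m=\lceil\log(n/\epsilon)\rceil+5$ is at most $n$, this gives error at most $\epsilon$ and size
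\begin{equation}
O\big(n\,[\,c(m)+(\log\log m)^\alpha\,]\big).
\label{blocks}
\end{equation}

The second reduction, due to Mosca and Zalka~\cite{Mosca2004} and used in this form in Ref.~\cite{Kayal2026}, turns a rough QFT into an accurate one. Let $C$ be the inverse of the circuit just constructed, with $\epsilon=1/4$. On input $\ket{\gamma^{(k)}}$ it returns $k$ with probability at least $15/16$. Treat the product phases outside $C$ as exact for the moment.

Given $\ket{\gamma^{(k)}}$, subtract from it a register in the uniform superposition. By kickback, the input is unchanged and that register becomes a second copy. Prepare a uniform superposition of shifts $r$, and use a product phase to change the copy to $\ket{\gamma^{(k+r)}}$. Run $C$ on the copy and subtract $r$ from the outcome. The resulting guess equals $k$ with a probability $\eta\ge15/16$ that does not depend on $k$. Compare $2n$ coin qubits with a constant to raise a flag with probability within $2^{-2n}$ of $1/(4\eta)$. A correct guess with a raised flag then has probability $1/4+O(2^{-2n})$.

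We can flip the sign of this event. An inverse product phase between a guess $k'$ and the input register produces $\ket{\gamma^{(k-k')}}$. This equals $\ket+^{\otimes n}$ if $k'=k$ and is orthogonal to it otherwise. Flip the sign of $\ket+^{\otimes n}$ when the flag is raised, and undo the product phase.

Guessing and checking both leave the input register in $\ket{\gamma^{(k)}}$. We can therefore apply one round of amplitude amplification on the other qubits, including the ancillas of $C$. This makes the guess correct up to error $O(2^{-2n})$. Copy the guess and reverse the computation to obtain $\ket{\gamma^{(k)}}\ket k$. An inverse product phase and Hadamard gates then clear the input register, which completes the inverse QFT.

On superpositions of the $N$ indices the error grows by at most a factor $\sqrt N$. Replacing the constant number of product phases by their circuits adds $O(2^{-2n})$. The total is below $2^{-n}$ for large $n$, so Eqn.~(\ref{blocks}) gives
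\begin{equation}
c(n)=O\big((\log\log n)^\alpha+c(\lceil\log n\rceil+7)\big).
\end{equation}
Iterating three times and then using $c(m)=O(m^2)$ yields
\begin{equation}
c(n)=O\big((\log\log n)^\alpha+(\log\log\log n)^2\big)=O\big((\log\log n)^\alpha\big).
\end{equation}
Substituting this into Eqn.~(\ref{blocks}) proves Eqn.~(\ref{qft}). If the prescribed block size exceeds $n$, use the circuit with error $2^{-n}$ directly. As in Ref.~\cite{Kayal2026}, these QFT circuits contain hard-wired success probabilities, and we do not give an efficient way to compute them.

\section{Discussion}

Together with Ref.~\cite{Zhang2026}, this work settles the asymptotic cost of both tasks studied in Ref.~\cite{Jones2013}. At error $2^{-n}$, every Fourier state costs $O(n)$ gates, and every odd index requires $\Omega(n)$ Toffoli gates. A quantum-variable rotation by any known angle is thus as cheap as an addition, up to a constant factor. Neither statement depends on fast multiplication. The constants wired into these circuits are also easy to compute, since they come from $k$, from $2n$ bits of $\pi$, and from the rational numbers $\nu$.

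The gains are asymptotic. The multiselection and compaction circuits carry large constants and assume long-range connections, and we make no claim that the protocol beats distillation at the register sizes used in practice.

The bounds in Section~\ref{quantum_index} are not known to be optimal. Mele, Eisert and Bittel~\cite{Mele2026} obtain a QFT with $O(n)$ gates at inverse-polynomial error by using measurements and classical decoding, and that remains the better result when adaptivity is allowed and such accuracy suffices. Eqn.~(\ref{qft}) improves the unitary bounds we know of throughout its range, and the adaptive bounds as well at error $2^{-n}$. The only superlinear part of our product-phase circuit is the inner product of short words in Eqn.~(\ref{inner}). Whether its phase can be applied with $O(n)$ gates and exponentially small error remains open.

\end{document}
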